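\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Exact solutions in the FPU chain:\\ completeness and stability at high energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the linear subspaces of configurations which are invariant for the periodic Fermi-Pasta-Ulam (FPU) chain with quartic nonlinearity, for any number $N$ of particles. Each is the fixed space of a group of symmetries, with the sole exception of a continuous family of standing waves of wavelength three. We then decide the linear stability of every one-mode solution at high energy density $\epsilon$. The whole family of wavelength three is spectrally stable for all $N$, and so is the $N/4$ mode, for which $\epsilon\geq 15/8$ suffices. The three remaining modes are unstable for $N\geq12$. Finally we prove that the $N/4$ mode is nonlinearly stable for times $\exp(c\,\epsilon^{1/4})$, with constants independent of $N$. Perturbations of size $\delta$ per site, extended over the whole chain, remain of that size in the mean up to the smaller of this time and $c\,\delta^{-2}$.
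\end{abstract}

\section{Introduction}

Fermi, Pasta, Ulam and Tsingou \cite{FPU} expected a chain of anharmonic oscillators to share its energy among all the normal modes, and found that at low energy it does not. It was later understood that sharing becomes fast when the energy is raised \cite{IC}. Since then, ordered motion has mostly been sought at small energy per particle.

The chain nevertheless has exact solutions at every energy. Budinsky and Bountis \cite{BB} studied the first examples. Poggi and Ruffo \cite{PR} looked systematically for sets of modes from which the energy cannot escape, and obtained explicit one-mode and two-mode solutions as well as larger invariant submanifolds. They also showed that the zone-boundary mode is unstable, at any energy density, in a long enough chain. They left open the classification of the submanifolds and the stability of the other solutions. These two problems are our subject.

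\subsection{The FPU model}

We consider the FPU-$\beta$ chain with $\beta>0$ and $q_{n+N}=q_n$. After a rescaling which makes $\beta=1$, its Hamiltonian is
\begin{equation}
H=\sum_{n=1}^N\Big[\frac{p_n^2}{2}+U(q_{n+1}-q_n)\Big],\qquad U(r)=\frac{r^2}{2}+\frac{r^4}{4},
\end{equation}
and the control parameter $\epsilon=\beta E/N$ of Ref.~\cite{PR} is the energy per particle.

\subsection{Recent results}

Chechin, Novikova and Abramenko \cite{CNA} and Rink \cite{Rink} explained the submanifolds of Ref.~\cite{PR} as fixed spaces of symmetries, also called bushes of modes. This produced many new ones, including a mode of wavelength six. Shinohara \cite{Shin} obtained families of invariant sets of modes for fixed ends from the coupling coefficients. The submanifolds determined by symmetry are all known, and six inequivalent ones have dimension one \cite{Rink,CRZ}. Symmetry is only a sufficient condition, however, and we know of no result excluding further invariant subspaces.

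Concerning stability, rigorous results on the zone-boundary mode were given by Yoshimura \cite{Yoshimura}. For each of the six symmetric modes the first instability threshold tends to zero as $N\to\infty$; its asymptotics is studied in Refs.~\cite{AB,LL,CR}. Three of these modes are seen numerically to regain linear stability at higher energy. Chechin and Ryabov \cite{CR} quote a second threshold $\epsilon\approx0.147$ for the $N/4$ mode, and read the values $3.70$ and $24.8$ from their diagrams for the two symmetric modes of wavelength three. They point out that neither their analytical method nor that of Ref.~\cite{LL} reaches this regime. We know of no proof of the phenomenon, and of no result on the nonlinear stability of these modes which is uniform in $N$. Rigorous long-time results for long chains concern other situations, such as low energy density or a large ratio of alternating masses \cite{GGMV,BCM,BP}.

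This paper contains three results. After introducing bond coordinates in Section~\ref{s:bond}, we classify all invariant subspaces in Section~\ref{s:class} (statement A). Section~\ref{s:quartic} collects some facts on the purely quartic oscillator. They are used in Section~\ref{s:lin} to decide the linear stability at high energy of every one-mode solution, symmetric or not (statement B). In Section~\ref{s:nonlin} we prove that the $N/4$ mode is nonlinearly stable for long times, uniformly in $N$ (statement C).

\section{Bond coordinates for the FPU-$\beta$ system}
\label{s:bond}

The elongations $r_n=q_{n+1}-q_n$ belong to the space $\mathcal Z$ of $N$-periodic sequences with zero sum. They obey
\begin{equation}
\ddot r=\Delta(r+r^3),\qquad (\Delta r)_n=r_{n+1}-2r_n+r_{n-1},
\label{eom}
\end{equation}
where products of sequences are taken site by site. The maps $r_n\mapsto\pm r_{j\pm n}$, with independent signs, form a group $\mathcal G$ of symmetries of (\ref{eom}).

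We call a linear subspace $V\subset\mathcal Z$ \emph{invariant} if every motion with $r(0),\dot r(0)\in V$ stays in $V$. This includes the ``type I'' sets of Ref.~\cite{PR}, in any basis of normal modes, and all bushes.

Nothing is gained by allowing a closed connected curved submanifold, with initial velocities tangent to it. In the kinetic energy metric, the normal component of the force would have to equal the second fundamental form evaluated on an arbitrary tangent velocity. Both must then vanish, so the submanifold is affine. At the minimum of the potential on it the force is both tangent and normal. Hence it contains the unique equilibrium $r=0$, and is linear.

A subspace is invariant exactly when $\Delta(r+r^3)\in V$ for all $r\in V$. By scaling $r$, the linear and cubic terms must belong to $V$ separately. The kernel of $\Delta$ consists of the constant sequences, so the conditions are
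\begin{equation}
\Delta V=V,\qquad r^3\in W\equiv V\oplus\mathbb R\mathbf 1\quad\text{for all }r\in V.
\label{cond}
\end{equation}

\section{Invariant submanifolds and explicit solutions}
\label{s:class}

Conditions (\ref{cond}) can be solved completely.

\medskip\noindent
{\bf (A)} \emph{A subspace $V\subset\mathcal Z$ is invariant if and only if either $V=\mathcal Z\cap\operatorname{Fix}\Gamma$ for a subgroup $\Gamma\subset\mathcal G$, or $3\,|\,N$ and $V$ is spanned by one sequence of period three.}
\medskip

A subgroup with a non-zero fixed space is generated by one signed translation and at most one signed reflection. The spaces of the first kind are therefore given by $r_{n+l}=\pm r_n$ with $l\,|\,N$, possibly together with one relation $r_{j-n}=\pm r_n$.

Sufficiency is known \cite{Rink,PR}. Fixed spaces are always invariant. If $v\in\mathcal Z$ has period three, its three values are the roots of a cubic without quadratic term, so (\ref{cond}) holds. We prove necessity in two steps.

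\subsection{The cubic condition}

Let $d=\dim V\geq1$, and let $e_n\in V^*$ be evaluation at site $n$. The $e_n$ span $V^*$, so the non-zero ones lie on $m\geq d$ distinct lines. Let $\mathcal C$ be the span of the products $abc$ with $a,b,c\in V$. Its dimension is the rank of the family of tensors $e_n^{\otimes3}$. Polarization of (\ref{cond}) gives $\mathcal C\subset W$, so this rank is at most $d+1$.

Choose a basis $f_1,\dots,f_d$ among the $e_n$. Suppose that $f$ and $f'$ are evaluations on two further lines, and that
\[
\textstyle\sum_i\alpha_if_i^{\otimes3}+\alpha f^{\otimes3}+\alpha' f'^{\otimes3}=0 .
\]
Contract with an $a\in V$ such that $f'(a)=0\neq f(a)$. In the basis $f_i$ the matrix $f^{\otimes2}$ has a non-zero off-diagonal entry, while the $f_i^{\otimes2}$ have none. Hence $\alpha=0$. Likewise $\alpha'=0$, and then all $\alpha_i=0$. The rank would be at least $d+2$, which is impossible. Only two cases remain.

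If $m=d+1$, the same argument shows that the rank is $d+1$. Thus $\mathcal C=W$ contains $\mathbf 1$, that is, some cubic form on $V^*$ equals $1$ at every $e_n$. It follows that no $e_n$ vanishes and that proportional $e_n$ are equal. The sites fall into $d+1$ classes, and by dimension $W$ consists of all the sequences which are constant on each class.

If $m=d$, the basis $v^{(1)},\dots,v^{(d)}$ dual to the $f_i$ has disjoint supports. Write $(v^{(i)})^3=\sum_jc_{ij}v^{(j)}+b_i\mathbf 1$. Suppose $d\geq2$ and take $j\neq i$. On the support of $v^{(j)}$ we have $c_{ij}v^{(j)}+b_i=0$. Since $v^{(j)}$ has zero sum, it takes both signs, so $c_{ij}=b_i=0$. If instead $d=1$, then $v^{(1)}$ is an eigenvector of $\Delta$, which we may write as $\cos(kn+\gamma)$. Averaging over $n$ shows that $4b_1$ is the mean of $\cos(3kn+3\gamma)$. This vanishes unless $v^{(1)}$ has period three, which is the exception in (A). Leaving it aside, we have $(v^{(i)})^3=c_{ii}v^{(i)}$, so each $v^{(i)}$ can be normalized to take only the values $0,\pm1$.

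\subsection{The linear condition}
\label{s:linear}

Put $Y=W$ in the first case and $Y=V$ in the second. Then $V=Y\cap\mathcal Z$ and $\Delta Y\subset Y$. From now on $e_n$ denotes evaluation on $Y$. We have shown that each $e_n$ is zero or, up to sign, an element of a fixed basis of $Y^*$. Consequently $Y$ is defined by the relations $r_i=0$ for $e_i=0$, and $r_i=\sigma r_j$ for $e_i=\sigma e_j\ne0$, $\sigma=\pm1$.

Let $\Gamma$ be the group of the symmetries which fix $Y$ pointwise. It is enough to show that each of these relations is imposed by an element of $\Gamma$. If $T$ is the transpose of $(\Delta+2)|_Y$, then
\begin{equation}
e_{n+1}+e_{n-1}=Te_n ,
\label{rec}
\end{equation}
and a solution of this recurrence is determined by two consecutive terms.

If $e_i=0$, then (\ref{rec}) gives $e_{i+n}=-e_{i-n}$ for all $n$. This signed reflection belongs to $\Gamma$ and imposes $r_i=0$.

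If $e_i=\sigma e_j\neq0$, we claim that $e_{i+1}=\sigma e_{j\pm1}$ for one choice of the sign. Indeed, $e_{i+1}+e_{i-1}=\sigma(e_{j+1}+e_{j-1})$. A non-zero sum of two vectors, each zero or a signed basis vector, determines its summands. This proves the claim when $Te_i\neq0$.

When $Te_i=0$ we have $e_{i+2}+e_{i-2}=(T^2-2)e_i=-2e_i$, which forces $e_{i\pm2}=-e_i$. Then $Te_{i+1}=0$, and (\ref{rec}) gives $e_{n+2}=-e_n$ for all $n$. Now $\{e_{j+1},e_{j-1}\}=\{e_{i+1},-e_{i+1}\}$. This is clear if $j-i$ is even, and if $j-i$ is odd it holds because all the $e_n$ then equal $\pm e_i$. The claim follows again.

The claim and (\ref{rec}) give $e_{i+n}=\sigma e_{j\pm n}$ for all $n$. This is an element of $\Gamma$ which imposes $r_i=\sigma r_j$. Hence $Y=\operatorname{Fix}\Gamma$, and (A) is proved.

Chains with fixed ends are covered too, being invariant subspaces of periodic ones \cite{Rink}. If a cubic term is added to $U$, one has also $r^2\in W$. Then $W$ is an algebra containing $\mathbf 1$, hence the space of sequences constant on the classes of a partition, and the present subsection applies directly. For the $\alpha$ and $\alpha+\beta$ models, therefore, symmetry accounts for every invariant subspace.

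\subsection{One-mode solutions}

For $d=1$, either $v$ has period three, or it takes the values $0,\pm1$ and satisfies $v_{n+1}+v_{n-1}=(2-\omega^2)v_n$. In the latter case $\omega^2$ is an integer between $1$ and $4$. Up to symmetries, the complete list is as follows.
\begin{center}
\begin{tabular}{clc}
 & one period of $v$ & $\omega^2$\\ \hline
I & $(1,-1)$ & 4\\
II & $(v_1,v_2,v_3)$, with $v_n=\frac{2}{\sqrt3}\cos(\frac{2\pi n}{3}+\gamma)$, $\gamma\in\mathbb R$ & 3\\
III & $(1,0,-1,0)$ & 2\\
IV & $(1,1,-1,-1)$ & 2\\
V & $(1,1,0,-1,-1,0)$ & 1
\end{tabular}
\end{center}
Pattern I is the zone-boundary mode. Pattern III is the $N/4$ mode of Ref.~\cite{PR}, a chain of vibrating dimers joined by unstretched bonds. In every case $v^3-v$ is constant, and the solution is $r_n=v_n\,x(\omega t)$ with
\begin{equation}
\ddot x+x+x^3=0,\qquad x(t)=A\cn(t/\sqrt g,k),\qquad g=\frac1{1+A^2}=1-2k^2 .
\label{duff}
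\end{equation}
The energy density is $U(A)$ times the mean of $v_n^2$. The period of $x^2$ is $\tau=2K(k)\sqrt g$.

\section{Intermezzo: the purely quartic limit}
\label{s:quartic}

For large $A$ we put $x(t)=A\hat x(At)$ and $\mu=A^{-2}$. Then $\hat x''+\mu\hat x+\hat x^3=0$, and $\hat x$ has amplitude one. We call \emph{$\theta$-function} a function which is multiplied by $e^{i\theta}$ over one period of the coefficient $x^2$ (or $\hat x^2$). Brackets $\av{\cdot}$ denote time averages.

For $\mu=0$ the Hill equation $y''+\lambda\hat x^2y=0$ becomes hypergeometric in the variable $\hat x^4$. Yoshida \cite{Yoshida} computed its monodromy. The trace over one period of $\hat x^2$ is
\begin{equation}
\mathcal D(\lambda)=2\sqrt2\,\cos\Big(\frac\pi4\sqrt{1+8\lambda}\Big).
\label{yosh}
\end{equation}
The first two stability bands are $[0,1]$ and $[3,6]$, and the equation is unstable for $\lambda\in(1,3)\cup(6,10)$. In the bands let $\theta(\lambda)=\arccos(\mathcal D/2)$.

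The eigenvalues of $-\partial^2-\lambda\hat x^2$ on $\theta$-functions, $0\le\theta\le\pi$, decrease with $\lambda$ and cross zero when $\mathcal D(\lambda)=2\cos\theta$. Hence for $\lambda\in[0,1]$ the lowest eigenvalue has the sign of $\theta-\theta(\lambda)$. For $\lambda\in[3,6]$ the second eigenvalue has the sign of $\theta(\lambda)-\theta$. At the edges $\lambda=1$ and $\lambda=3$, formula (\ref{yosh}) gives respectively, to first order,
\begin{equation}
(\pi-\theta(\lambda))^2\simeq\tfrac{2\pi}3(1-\lambda),\qquad
(\pi-\theta(\lambda))^2\simeq\tfrac{2\pi}5(\lambda-3).
\label{edges}
\end{equation}

We also need some averages at $\mu=0$. Let $B=\av{\hat x^2}$. From $\hat x'^2=(1-\hat x^4)/2$ and $\av{(\hat x\hat x')'}=\av{(\hat x^3\hat x')'}=0$ we get
\begin{equation}
\av{\hat x^4}=\av{\hat x'^2}=\tfrac13,\qquad\av{\hat x^2\hat x'^2}=\tfrac B5,\qquad B>\tfrac13 ,
\label{moments}
\end{equation}
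the inequality because $|\hat x|\leq1$.

Now let $\mu,a,b,\vartheta$ be small and $\theta=\pi-\vartheta$. On $\theta$-functions, let $\nu_-$ be the lowest eigenvalue of $-\partial^2-\mu-\hat x^2+a+b\hat x^2$, and $\nu_+$ the second eigenvalue of $-\partial^2-\mu-3\hat x^2-a-b\hat x^2$. At $a=b=\vartheta=0$ both vanish for every small $\mu$, with eigenfunctions $\hat x$ and $\hat x'$. They are simple, because $\mathcal D'(1)$ and $\mathcal D'(3)$ are non-zero. They are therefore analytic in all the parameters, and they are even in $\vartheta$. First order perturbation theory and (\ref{moments}) give the coefficients of $a$ and $b$, and then (\ref{edges}) gives that of $\vartheta^2$:
\begin{equation}
\nu_-\simeq a+\frac b{3B}-\frac{\vartheta^2}{2\pi B},\qquad
\nu_+\simeq-a-\frac{3B}5\,b+\frac{3B}{2\pi}\,\vartheta^2 .
\label{nupm}
\end{equation}
The errors are $O(\mu s+s^2)$, where $s=|a|+|b|+\vartheta^2$.

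\section{Stability of periodic orbits}
\label{s:lin}

A periodic orbit is called spectrally stable if all its Floquet multipliers have modulus one, and unstable otherwise. In what follows $N$ is any multiple of the period of the pattern.

\medskip\noindent
{\bf (B)} \emph{Mode III is spectrally stable for every $N$ if $\epsilon\geq15/8$. There is an $\epsilon_0$ such that, for $\epsilon\geq\epsilon_0$, the modes II are spectrally stable for every $\gamma$ and every $N$, while modes I, IV and V are unstable for every $N\geq12$.}

\subsection{Counting the Floquet multipliers}
\label{s:count}

Let $d$ now denote the period of $v_n^2$. We decompose the perturbation of the displacements into Bloch waves, $u_{n+d}=e^{i\kappa}u_n$ with $\kappa\in(-\pi,\pi]$. In the time variable of (\ref{duff}) the variational equation is
\begin{equation}
\ddot u+M(t)u=0,\qquad M=\omega^{-2}D^*(1+3x^2v^2)D,\qquad u\in\mathbb C^d,
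\label{var}
\end{equation}
where $(Du)_n=u_{n+1}-u_n$ and $v^2$ acts as a diagonal matrix. The size $N$ only selects the allowed values of $\kappa$, so a result for all $\kappa$ holds for all $N$.

We locate the multipliers by following a Morse index along the unit circle, an idea of Bott \cite{Bott}. Let $\Lambda_1(\theta)\leq\Lambda_2(\theta)\leq\dots$ be the eigenvalues of the form
\[
Q(u)=\int_0^\tau\big(|\dot u|^2-u^*Mu\big)\,dt
\]
on $\theta$-functions. They are continuous in $\theta$, and even because $M(-t)=M(t)$. The number of those which vanish is the geometric multiplicity of the multiplier $e^{i\theta}$.

Suppose that $d\ge2$, $\kappa\neq0$ and
\begin{equation}
\Lambda_2(\pi)<0,\qquad\Lambda_2(\theta_*)>0\quad\text{for some }\theta_*\in(0,\pi).
\label{crit}
\end{equation}
Since $D$ is invertible, $Q$ is negative on the constants, so $\Lambda_d(0)<0$. Each of $\Lambda_2,\dots,\Lambda_d$ then vanishes in $(0,\theta_*)$, and $\Lambda_2$ vanishes again in $(\theta_*,\pi)$. Together with their mirror images, these zeros give $2d$ independent Floquet solutions with unimodular multipliers. Thus \emph{condition (\ref{crit}) implies that all the solutions of (\ref{var}) are bounded}. If it holds for all but finitely many $\kappa$, continuity of the multipliers gives spectral stability for every $\kappa$.

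\subsection{The unstable modes}

For patterns I and IV we have $v^2=1$. The Fourier component $j$ obeys the equation studied in Ref.~\cite{PR},
\[
\ddot y+\varrho\,(1+3x^2)y=0,\qquad\varrho=4\omega^{-2}\sin^2(\pi j/N).
\]
For $N\geq12$ we can choose $j/N\in[1/4,5/12]$ in case I and $j/N\in[0.15,0.24]$ in case IV. Then $3\varrho\in[1.2,2.85]$, a compact subset of the instability interval $(1,3)$ of (\ref{yosh}). The instability persists for small $\mu$, uniformly on this set.

For pattern V take $\kappa=0$. At $\mu=0$ the rescaled matrix is $3\hat x^2D^*v^2D$. Here $D^*v^2D$ is the Laplacian of a path of three sites, with eigenvalues $0,1,3$. Since $9\in(6,10)$, this mode too is unstable for small $\mu$.

\subsection{The $N/4$ mode}

Here $d=2$ and $\epsilon=A^2/4+A^4/8$, so $\epsilon\geq15/8$ means $g\leq1/4$. The matrix is
\[
M=(1+3x^2)\,ee^*+ff^*,
\]
with unit vectors $e,f$ such that $|e^*f|=|\cos(\kappa/2)|$. We verify (\ref{crit}) for $\kappa\neq0,\pi$.

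The operator $L=-\partial^2-1-3x^2$ satisfies $L\dot x=0$ and $Lx=-2x^3$. Its form is thus non-positive on the span of the antiperiodic functions $x$ and $\dot x$. As $e^*f\neq0$, the form $Q$ is negative definite on the span of $xe$ and $\dot xe$. Hence $\Lambda_2(\pi)<0$.

For the second condition we use $ff^*\leq1$, which gives
\begin{equation}
-\partial^2-M\;\geq\;(L-1)\oplus(-\partial^2-1).
\label{split}
\end{equation}
The last operator is positive on $\theta$-functions if $\tau<\theta\le\pi$. We need such a $\theta$ for which the second eigenvalue of $L$ exceeds $1$.

With $s=t/\sqrt g$ and $X=k^2\sn^2s$, the equation $Ly=(\ell/g)y$ is the Lam\'e equation
\begin{equation}
y''+(1+4k^2+\ell-6X)y=0 .
\label{lame}
\end{equation}
Let $\psi(\ell)$ be its phase advance over the period $2K$. The function $\dot x$ has one zero per period, and $L$ has a negative antiperiodic direction. So $\ell=0$ is the bottom of the second band, and $\psi(0)=\pi$. The second eigenvalue on $\theta$-functions is determined by $\psi(\ell)=2\pi-\theta$ \cite{MW}. A suitable $\theta_*$ therefore exists if
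\begin{equation}
\tau+\psi(g)<2\pi .
\label{window}
\end{equation}

To estimate $\psi$ we use Hermite's product of two solutions \cite{WW},
\[
\Phi=X(1-X)-\tfrac13\ell X+\tfrac19\ell\,(3-3k^2-\ell).
\]
Substituting $X'^2=4X(1-X)(k^2-X)$ one finds
\begin{gather*}
\tfrac12\Phi\Phi''-\tfrac14\Phi'^2+(1+4k^2+\ell-6X)\Phi^2=\mathcal W^2,\\
81\,\mathcal W^2=\ell\,\big[\tfrac94-(\ell-\tfrac32g)^2\big]\big[3+g^2-(g-\ell)^2\big].
\end{gather*}
For $0<\ell\leq g\leq1/4$ this gives $\mathcal W^2\geq5\ell/64$. In particular $\Phi$ never vanishes, and it is positive because it is so at $X=0$. Thus $y=\sqrt\Phi\exp(i\mathcal W\int ds/\Phi)$ is a Floquet solution of (\ref{lame}). The standard formula for the derivative of the phase inside a band reads
\[
\frac{d\psi}{d\ell}=\frac{\int_0^{2K}|y|^2ds}{2\operatorname{Im}(\bar yy')}=\frac{K\av\Phi}{\mathcal W}.
\]

We have $X(1-X)=k^2(\cn')^2$, and
\[
(\cn')^2=1-k^2-g\cn^2-k^2\cn^4,\qquad\av{(\cn')^2}=g\av{\cn^2}+2k^2\av{\cn^4}.
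\]
Eliminating $\av{\cn^4}$ gives $\av{X(1-X)}\leq\frac23k^2(1-k^2)\leq\frac16$. Since $1-k^2\leq5/8$, it follows that $\av\Phi\leq\frac16(1+\frac54\ell)$. Hence
\[
\psi(g)-\pi\leq\frac{4K}{3\sqrt5}\int_0^g\frac{1+5\ell/4}{\sqrt\ell}\,d\ell
=\frac{4\tau}{3\sqrt5}\Big(1+\frac{5g}{12}\Big)<\frac23\,\tau .
\]
Finally $\tau=2K\sqrt g\leq K(1/\sqrt2)<1.86$, so $\frac53\tau<3.1<\pi$. This proves (\ref{window}) and the first assertion of (B).

\subsection{The standing waves of wavelength three}

Here $d=3$. In the rescaled time of Section~\ref{s:quartic},
\[
M=\mu M_0+\hat x^2M_1,\qquad M_0=\tfrac13D^*D,\qquad M_1=D^*v^2D .
\]
Set $p=v_1v_2v_3=\frac2{3\sqrt3}\cos3\gamma$ and $S=\sin^2(\kappa/2)$. We have $\sum v_n^2=2$ and $\sum_{i<j}v_i^2v_j^2=1$. By the Cauchy-Binet formula, the characteristic equation of $M_1$ is
\begin{equation}
\lambda(\lambda-1)(\lambda-3)=\zeta,\qquad\zeta=4p^2S\in[0,\tfrac{16}{27}].
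\label{char}
\end{equation}
The left side equals $5/8>16/27$ at $\lambda=1/2$. The roots are thus always simple, with $0\leq\lambda_1<\frac12<\lambda_2\leq1$ and $3\leq\lambda_3<4$. When $\zeta=0$, two of them lie exactly on the edges of the instability interval $(1,3)$. The harmonic forces then decide stability, however small $\mu$ is. We treat this case first, and verify (\ref{crit}) for $\kappa\neq0$.

\medskip
\emph{Small $\zeta$.} Let $m_{ij}$ and $u_j$ be the components of $M_0$ and $u$ in an orthonormal eigenbasis of $M_1$. With $(\cdot,\cdot)$ the scalar product over a period,
\begin{equation}
Q=\sum_j(u_j,h_ju_j)-\mu\sum_{i\neq j}m_{ij}(u_i,u_j),\qquad h_j=-\partial^2-\mu m_{jj}-\lambda_j\hat x^2 .
\label{Qsplit}
\end{equation}
The spectral projections of $M_1$ are analytic in $(\gamma,\kappa)$. At $\kappa=0$ the matrix $M_0$ is the projection on the zero-sum plane, so $(m_{ij})=\operatorname{diag}(0,1,1)$. Hence $m_{ij}=O(\sqrt S)$ for $i\neq j$. The $m_{jj}$ are even in $\kappa$, so $(m_{22}-1)/S$ and $(m_{33}-1)/S$ are smooth.

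At $p=0$ we may take $v=(1,-1,0)$. The second and third eigenvectors are then $(1,0,-1)/\sqrt2$ and $(1,-2,1)/\sqrt6$, and
\[
3m_{22}=1+\tfrac12|e^{i\kappa}+1|^2,\qquad3m_{33}=3+\tfrac16|e^{i\kappa}-1|^2 .
\]
The zeros of $p(\gamma)$ are simple. Using also (\ref{char}), we get in general
\begin{align*}
m_{22}&=1-\tfrac23S+O(|p|S),&\lambda_2&=1-\tfrac12\zeta+O(\zeta^2),\\
m_{33}&=1+\tfrac29S+O(|p|S),&\lambda_3&=3+\tfrac16\zeta+O(\zeta^2).
\end{align*}

The natural small parameter is $\rho=\zeta+\mu S>0$. Note that $\mu|p|S\leq\sqrt\mu\,\rho$. Let $\theta=\pi-\vartheta$ with $\vartheta^2=O(\rho)$. By (\ref{nupm}), the lowest eigenvalue of $h_2$ and the second eigenvalue of $h_3$ are
\begin{equation}
\nu_-\simeq\frac{\Theta_--\vartheta^2}{2\pi B},\qquad\nu_+\simeq\frac{3B}{2\pi}(\vartheta^2-\Theta_+),
\label{nus}
\end{equation}
with errors $O((\sqrt\mu+\rho)\rho)$, where
\[
\Theta_-=\pi\Big(\frac\zeta3+\frac{4B}3\mu S\Big),\qquad
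\Theta_+=\pi\Big(\frac\zeta{15}+\frac4{27B}\mu S\Big).
\]
The inequality $B>1/3$ is exactly what is needed to have $\Theta_--\Theta_+\geq c\rho$. Here and below $c$ and $C$ denote positive absolute constants, which may change from line to line.

At $\vartheta=0$ we have $\nu_+<0$. So $h_3$ has two negative eigenvalues, and $\Lambda_2(\pi)<0$.

Next choose $\vartheta^2=(\Theta_-+\Theta_+)/2$, so that $\nu_\pm\geq c\rho$. Let $\phi_\pm$ be the corresponding normalized eigenfunctions. They differ by $O(\sqrt\rho)$ from multiples of the orthogonal functions $\hat x'$ and $\hat x$, so $(\phi_-,\phi_+)=O(\sqrt\rho)$. We impose one linear condition, namely that $u_3$ be orthogonal to the ground state of $h_3$. We then decompose $u$ orthogonally as
\[
u=(0,\alpha_-\phi_-,\alpha_+\phi_+)+w,\qquad|\alpha|^2=|\alpha_-|^2+|\alpha_+|^2 .
\]
All the eigenvalues of $h_1,h_2,h_3$ which contribute to $w$ exceed a positive constant, since this is so at $\mu=\rho=0$. Therefore (\ref{Qsplit}) gives
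\[
Q\geq c\big(\rho|\alpha|^2+\|w\|^2\big)-C\mu\sqrt S\,\big(\sqrt\rho\,|\alpha|^2+|\alpha|\,\|w\|+\|w\|^2\big).
\]
Because $\mu\sqrt S\leq\sqrt{\mu\rho}$, the second term is $O(\sqrt\mu)$ times the first. Thus $Q$ is positive definite on a subspace of codimension one, and $\Lambda_2(\theta)>0$. This proves (\ref{crit}) for $\zeta\leq\zeta_1$ and $0<\mu\leq\mu_1$, with absolute constants $\zeta_1,\mu_1>0$.

\medskip
\emph{The region $\zeta\geq\zeta_1$.} This set of parameters $(\gamma,\kappa)$ is compact, and (\ref{crit}) is an open condition. It suffices to verify it at $\mu=0$, where $Q$ is the direct sum of the three forms $h_j$. Since $\lambda_3>3$, we have $\Lambda_2(\pi)<0$. The roots of (\ref{char}) add up to $4$, so $\lambda_3-3\leq1-\lambda_2$. Concavity of the square root gives
\[
\sqrt{1+8\lambda_2}+\sqrt{1+8\lambda_3}\leq8-\tfrac43(1-\lambda_2)+\tfrac45(\lambda_3-3)<8 .
\]
By (\ref{yosh}) this means $\theta(\lambda_2)<\theta(\lambda_3)$. For $\theta_*$ between these two angles, $h_1$ and $h_2$ are positive, and so is the second eigenvalue of $h_3$. Hence $\Lambda_2(\theta_*)>0$, and the proof of (B) is complete.

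\section{Large $N$ nonlinear stability}
\label{s:nonlin}

Spectral stability says nothing about finite perturbations. For mode III we can control them, because this mode minimizes the energy at a fixed total action of the dimers, and that action is almost conserved.

For $j=1,\dots,N/2$ introduce
\begin{align*}
\xi_j&=(-1)^j(q_{2j+1}-q_{2j}),&\pi_j&=\tfrac12(-1)^j(p_{2j+1}-p_{2j}),\\
s_j&=\tfrac12(q_{2j+2}+q_{2j+3}-q_{2j}-q_{2j+1}),&P_j&=p_{2j}+p_{2j+1}.
\end{align*}
The Hamiltonian becomes
\begin{equation}
H=\sum_j\Big[\pi_j^2+U(\xi_j)+\tfrac14P_j^2+U(w_j)\Big],\qquad
w_j=s_j+\tfrac12(-1)^j(\xi_{j+1}-\xi_j).
\label{Hdimer}
\end{equation}
Let $(I_j,\varphi_j)$ be action-angle variables for $\pi_j^2+U(\xi_j)$, and let $I_0$ be the action at amplitude $A$. We measure the distance from the mode by
\begin{equation}
z_j=(J_j,d_j,P_j,s_j),\qquad J_j=\frac{I_j-I_0}A,\qquad d_j=A(\varphi_{j+1}-\varphi_j),
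\end{equation}
with phase differences taken in $(-\pi,\pi]$. Up to a rigid translation of the chain, $z=0$ is exactly the orbit of the mode. We write $\|z\|^2=\sum_j|z_j|^2$ and recall that $A\sim(8\epsilon)^{1/4}$.

\medskip\noindent
{\bf (C)} \emph{There are positive constants $A_0,\delta_0,c,C$, independent of $N$, such that for $A\geq A_0$ and $0<\delta\leq\delta_0$ the solutions of the FPU chain have the following properties.}
\begin{enumerate}
\item[(a)] \emph{If $\|z(0)\|\leq\delta$, then $\|z(t)\|\leq C\delta$ for $|t|\leq e^{cA}$.}
\item[(b)] \emph{If $|z_j(0)|\leq\delta$ for every $j$, then $N^{-1}\|z(t)\|^2\leq C\delta^2$ for $|t|\leq\min(c\,\delta^{-2},e^{cA})$.}
\end{enumerate}

Part (b) allows perturbations with a finite energy per particle. The proof uses averaging over one fast angle with an exponentially small remainder. This method is due to Neishtadt \cite{Nei}, and was developed for many degrees of freedom in Refs.~\cite{BGG,BG} and for breathers in Ref.~\cite{Bam}. Here all the masses and springs are equal and the orbit has extensive energy. The fast frequency is produced by the orbit itself.

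\subsection{Fast and slow variables}

Put $\eta=1/A$ and scale $\xi=A\hat\xi$, $\pi=A^2\hat\pi$, $I=A^3\hat I$. The energy of a dimer is $A^4\hat h$, with $\hat h=\hat\pi^2+\eta^2\hat\xi^2/2+\hat\xi^4/4$. The functions $\hat h(\hat I)$ and $\hat\xi=\Xi(\hat I,\varphi)$ are analytic near the orbit of amplitude one, jointly with $\eta$ near $0$. At $\eta=0$ we have $\hat h\propto\hat I^{4/3}$, so $\hat h''\geq c$ there. The frequency $\Omega=A\hat h'(\hat I_0)$ lies between $cA$ and $CA$.

Since $\hat I_j=\hat I_0+\eta^2J_j$, the Hamiltonian is, up to a constant,
\begin{equation}
H=\Omega\mathcal J+G,\qquad\mathcal J=A\sum_jJ_j,\qquad
G=\sum_j\big[\mathcal E(J_j)+\tfrac14P_j^2+U(w_j)\big],
\label{HG}
\end{equation}
where $\mathcal E(J)=J^2\int_0^1(1-t)\,\hat h''(\hat I_0+t\eta^2J)\,dt$ and
\begin{align}
w_j&=s_j+\frac{(-1)^j}{2\eta}\big[\Xi(\hat I_0+\eta^2J_{j+1},\varphi_j+\eta d_j)-\Xi(\hat I_0+\eta^2J_j,\varphi_j)\big]\nonumber\\
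&=s_j+\tfrac12(-1)^j\,\partial_\varphi\Xi(\hat I_0,\varphi_j)\,d_j+O\big(\eta(|z_j|+|z_{j+1}|)\big).
\label{wj}
\end{align}

We regard $z$ and $\varphi$ as independent variables, with the constant Poisson brackets
\[
\{\varphi_j,J_l\}=\eta\,\delta_{jl},\qquad\{d_j,J_l\}=\{s_j,P_l\}=\delta_{j+1,l}-\delta_{jl},
\]
all the others being zero. The quantities $\varphi_{j+1}-\varphi_j-\eta d_j$ are conserved, and the motions of the chain are those for which they vanish modulo $2\pi$. We prove (a) for this extended system, with arbitrary initial phases and any even number of dimers.

The flow $\mathcal R_\theta$ of $\mathcal J$ adds $\theta$ to all the $\varphi_j$ and leaves $z$ fixed. A bar will denote the average over this flow. Let $D_\rho$ be the complex domain $\|z\|<\rho$, $\max_j|\operatorname{Im}\varphi_j|<\rho$. There is an absolute $R>0$ such that, for large $A$, the $j$-th term of $G$ is analytic and bounded by $C(|z_j|^2+|z_{j+1}|^2)$ whenever $|z_j|,|z_{j+1}|,|\operatorname{Im}\varphi_j|<2R$. In particular $|G|\leq C$ on $D_{2R}$.

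For real variables, $U(w)\geq w^2/2$. The function $\partial_\varphi\Xi$ has zero mean, so the product $s_jd_j$ disappears from the average of the square of the leading part of (\ref{wj}). Its mean square is bounded below. For large $A$ we conclude that
\begin{equation}
\bar G\geq c\|z\|^2\quad\text{at the real points of }D_R .
\label{coerc}
\end{equation}

\subsection{Normal form}

We use the norm $\max(\|z\|,\max_j|\varphi_j|)$ on vectors and the dual norm on differentials. The Poisson tensor is bounded in these norms uniformly in $N$, since $\ell^1\subset\ell^2\subset\ell^\infty$ and $\eta\leq1$.

Consider the analytic functions which are real at real points, periodic in each $\varphi_j$, and vanish together with their differential at $z=0$. This class contains $G$ and is preserved by all the operations below. For $R/2\leq\rho\leq R$ set $|f|_\rho=\sup_{D_\rho}\|df\|$. Cauchy's estimate gives $|G|_R\leq C$. If $X_f$ is the Hamiltonian vector field of $f$, Schwarz's lemma gives on $D_\rho$
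\begin{equation}
\|X_f\|\leq C|f|_\rho\|z\|,\quad|f|\leq C|f|_\rho\|z\|^2,\quad|\{f,f'\}|\leq C|f|_\rho|f'|_\rho\|z\|^2 .
\label{schwarz}
\end{equation}
Cauchy's estimate for the second differentials gives
\begin{equation}
|\{f,f'\}|_{\rho-a}\leq\frac Ca\,|f|_\rho|f'|_\rho .
\label{cauchy}
\end{equation}
It also shows that, if $|\chi|_\rho\leq ca$, the flow $\Psi^t$ of $\chi$ maps $D_{\rho-2a}$ into $D_{\rho-a}$ for $|t|\leq1$, with $\|d\Psi^t\|\leq2$.

Suppose that $H=\Omega\mathcal J+Z+F$ on $D_\rho$, with $Z=\bar Z$. Define
\[
\chi=\frac1{2\pi\Omega}\int_0^{2\pi}\theta\,(F-\bar F)\circ\mathcal R_\theta\,d\theta .
\]
Then $\{\chi,\Omega\mathcal J\}=F-\bar F$ and $|\chi|_\rho\leq2\pi|F|_\rho/\Omega$. Taylor's formula gives
\[
H\circ\Psi^1=\Omega\mathcal J+(Z+\bar F)+F_+,\qquad
F_+=\int_0^1\{Z+\bar F+t(F-\bar F),\chi\}\circ\Psi^t\,dt .
\]
By (\ref{cauchy}), provided $|F|_\rho\leq ca\Omega$,
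\begin{equation}
|F_+|_{\rho-2a}\leq\frac C{a\Omega}\big(|Z|_\rho+|F|_\rho\big)|F|_\rho .
\label{step}
\end{equation}

We apply this step once with $Z=0$, $F=G$, $\rho=R$ and $a=R/8$. The result is $Z=\bar G$ and $|F|_{3R/4}\leq C/\Omega$. We then apply it $n=\lfloor c_1\Omega\rfloor$ more times with $a=R/(8n)$. If $c_1$ is a small absolute constant, induction on (\ref{step}) shows that each step at least halves $|F|$, while $|Z|$ stays bounded. We end with
\begin{equation}
H=\Omega\mathcal J+Z+F,\qquad Z=\bar Z,\qquad|Z-\bar G|_{R/2}\leq\frac C\Omega,\qquad|F|_{R/2}\leq2^{-n}.
\end{equation}
The norms of all the generating functions add up to $O(1/\Omega)$. By (\ref{schwarz}), the total transformation and its inverse move the points of $D_{R/4}$ by $O(\|z\|/\Omega)$. Both preserve the Poisson bracket. It is therefore enough to prove (a) in the new variables.

For large $A$, (\ref{coerc}) and (\ref{schwarz}) give $c\|z\|^2\leq Z\leq C\|z\|^2$ at real points. Since $\{Z,\mathcal J\}=0$, as long as $\|z\|<R/4$ we have
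\[
|\dot Z|=|\{Z,F\}|\leq C\,2^{-n}Z .
\]
Hence $Z(t)\leq2Z(0)$ for $|t|\leq e^{cA}$. If $\delta_0$ is small, this keeps $\|z\|$ below $R/4$ during the whole interval. Part (a) is proved.

\subsection{Extended perturbations}

Part (b) follows from (a) and the finite speed at which perturbations travel along the chain (compare Ref.~\cite{MPPT}). We extend the solution periodically to all $j\in\mathbb Z$ and take $t\geq0$; negative times are treated in the same way.

The equations for $(z_j,\varphi_j)$ involve only the dimers within distance two of $j$. While all $|z_j|\leq R$, they have an absolute Lipschitz constant $\Lambda$, because the large frequency $\Omega$ enters only as an additive constant in $\dot\varphi_j$.

Let $l=2\lfloor c_2\delta^{-2}\rfloor$, with $c_2$ small, and fix a site $j_0$. On a ring with an even number of dimers larger than $4l+4$, consider the solution $(\tilde z,\tilde\varphi)$ of the extended system which has the given initial data for $|j-j_0|\leq2l$, and $\tilde z_j(0)=0$ elsewhere. Then $\|\tilde z(0)\|^2\leq(4l+1)\delta^2\leq10c_2$. By (a),
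\[
\|\tilde z(t)\|^2\leq Cl\delta^2\leq R^2\qquad\text{for }t\leq e^{cA}.
\]

Let $b_i(t)$ be the largest distance between the two solutions on the sites $|j-j_0|\leq2l-2i$, phases being compared on the circle. As long as all $|z_j|\leq R$, we have $b_0\leq C$ and $b_i(t)\leq\Lambda\int_0^tb_{i-1}$. Thus $b_i\leq C(\Lambda t)^i/i!$, and $b_{l/2}\leq Ce^{-l/2}$ for $t\leq l/(2e^2\Lambda)$. After reducing $\delta_0$ so that $e^{-l}\leq\delta^2$, we obtain
\begin{equation}
\sum_{|j-j_0|\leq l}|z_j(t)|^2\leq Cl\delta^2 .
\label{local}
\end{equation}
For small $c_2$ the right side is less than $R^2/4$. Since $j_0$ is arbitrary, no $|z_j|$ can reach $R$ in the time interval considered, and (\ref{local}) holds throughout it. Averaging (\ref{local}) over $j_0$ gives (b).

\section{Conclusions}

The search for invariant sets of modes begun in Ref.~\cite{PR} is complete. For every $N$ and in every basis, they are the fixed spaces of Refs.~\cite{CNA,Rink} together with the standing waves of wavelength three. In particular, patterns I--V exhaust the one-mode solutions.

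At high energy density, the one-mode solutions which are spectrally stable in arbitrarily long chains are exactly the $N/4$ mode and the waves of wavelength three. This proves the recovery of stability observed numerically for three symmetric modes \cite{CRZ,CR}, and extends it to a continuous family. For the $N/4$ mode stability holds also in the nonlinear sense, over times which are independent of $N$ and grow as $\exp(c\,\epsilon^{1/4})$. Thus the homogeneous chain has open sets of spatially extended ordered motions whose lifetime diverges as the energy density is raised.

Our thresholds are not sharp. The bound $15/8$ should be compared with the numerical value $0.147$, and we have not evaluated $\epsilon_0$ and $A_0$. We do not know whether the time $\delta^{-2}$ for extended perturbations can be replaced by an exponential one. The nonlinear stability of the waves of wavelength three and the stability of the two-mode travelling waves also remain open.

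\end{document}
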